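\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{Defn}{Definition}[section]
\newtheorem{Lem}[Defn]{Lemma}
\newtheorem{Thm}[Defn]{Theorem}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{On Global Sharp Turns of Planar Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\textbf{Abstract}\ We determine how the sharp turns of a real polynomial in two variables compete for its degree. Turns of sizes $\varepsilon_1,\dots,\varepsilon_N$ at $N$ prescribed corners require degree asymptotic to $\frac{\sqrt2}{\pi}(\sum\log^2\varepsilon_j)^{1/2}$, whatever the positions and angles of the corners. For every polygon with $N$ vertices, the best approximation by a set $\{f>0\}$ with $\deg f\le n$ has Hausdorff error $\exp(-(\pi/\sqrt{2N}+o(1))n)$. We also show that the largest number of right-angle turns of size $\varepsilon$ in disjoint congruent squares is $n^2/\log^2(1/\varepsilon)$, up to a factor $O((\log\log(1/\varepsilon))^2)$. These results give the exact exponential rate in a problem of Guth, and the global statement asked for by Zhang.

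\section{Introduction}

Dvir's solution of the finite field Kakeya problem \cite{Dvir} and Guth's endpoint multilinear Kakeya inequality \cite{Guthendpoint} raised the question of how rigid a real algebraic set of high degree is. A polynomial that vanishes on a segment vanishes on the whole line. But a polynomial that changes sign across a thin tube need not do so across the extension of the tube, because its zero set can turn away. As a test case, Guth \cite{Guthclass} asked how closely $\{f>0\}$ can approximate a square when $\deg f\le n$. Zhang \cite{Zhang} studied a single corner. We use his notion of a turn, allowing any position and angle.

\begin{Defn}
A \emph{chart} is a system of real affine coordinates $(x,y)$ on the plane. Its \emph{vertex} is the point $x=y=0$ and its \emph{box} is $\{|x|,|y|\le1\}$. A polynomial $f$ has a \emph{turn of size $\varepsilon$} in the chart if $f\cdot\max(x,y)$ has a constant nonzero sign on the part of the box where $|\max(x,y)|\ge\varepsilon$.
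\end{Defn}

Zhang proved that the least size of a turn in degree $n$ lies between $e^{-Cn^2}$ and $e^{-n/C}$. The second bound has the right order. Indeed, restricting $f$ to a grid gives a sign representation of an intersection of two majority functions, so a theorem of Sherstov \cite{Sherstov} gives $n\gtrsim\log(1/\varepsilon)$. In that setting the matching construction is due to Beigel, Reingold and Spielman \cite{BRS}, using Newman's rational functions \cite{Newman}.

So one turn is cheap. Zhang suggested that a polynomial should nevertheless be unable to make many sharp turns, and left open even the formulation of such a statement. Our main theorem is a global statement with the exact constant.

\begin{Thm}\label{mainthm}
Fix $N$ charts with disjoint boxes, and numbers $\lambda_1,\dots,\lambda_N>0$. Let $n(L)$ be the least degree of a polynomial that has a turn of size $\varepsilon_j=e^{-\lambda_jL}$ in the $j$-th chart for every $j$. Then, as $L\to\infty$,
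\begin{equation}
\sum_{j=1}^N\log^2\frac1{\varepsilon_j}=\Big(\frac{\pi^2}{2}+o(1)\Big)n(L)^2 .
\end{equation}
\end{Thm}

The same proof answers Guth's question for all polygons. By a polygon we mean a compact region bounded by finitely many disjoint simple closed polygonal curves. The angle at a vertex is never $\pi$.

\begin{Thm}\label{polythm}
Let $\Pi$ be a polygon with $N$ vertices, and let $\varepsilon_n(\Pi)$ be the infimum of the Hausdorff distance between $\Pi$ and $\{f>0\}$ over all $f$ of degree $\le n$. Then
\begin{equation}
\lim_{n\to\infty}\frac1n\log\frac1{\varepsilon_n(\Pi)}=\frac{\pi}{\sqrt{2N}} .
\end{equation}
\end{Thm}

For the square the rate is $\pi/\sqrt8$. Building the corners separately and combining them uses degree of order $N\log(1/\varepsilon)$, while the truth is $\sqrt N\log(1/\varepsilon)$. Nothing about the polygon matters except $N$. It need not be convex, and its vertices may lie in special position.

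The error terms above depend on the configuration. The next theorem is uniform in all parameters.

\begin{Thm}\label{countthm}
Let $N(n,\varepsilon)$ be the largest number of disjoint congruent squares, in any positions and orientations, that can be boxes of turns of size $\varepsilon$ of one polynomial of degree $\le n$. There is an absolute constant $C$ such that, for $L=\log(1/\varepsilon)\ge C$,
\begin{equation}
N(n,\varepsilon)\le C\,\frac{n^2\log^2L}{L^2}.
\end{equation}
If moreover $n\ge CL$, then $N(n,\varepsilon)\ge n^2/(CL^2)$.
\end{Thm}

We expect that the factor $\log^2L$ can be removed, but we have not been able to do so. We claim no new Kakeya estimate; that problem has advanced by other methods, see \cite{WZ}.

Here is the idea of the proof. Zhang observed that no monomial has the signs of a turn in the four quadrants. We use a complex form of this observation: a turn of size $\varepsilon$ forces the amoeba of $f$ to contain a square of side $\log(1/\varepsilon)$. For $N=1$, the lower bound on the degree then follows from the area bound of Passare and Rullg{\aa}rd \cite{PR}. Our concern is the interaction of several turns, whose amoebas lie in different coordinate systems. Their areas do not add up to anything bounded by the degree, since even one line contributes to every chart it passes through. We deal with this by constructing polynomials that behave like a prescribed monomial on a small piece of one amoeba and are negligible on all the other pieces. They are linearly independent, which gives the lower bound. Superposing them with suitable signs gives the upper bound. The signs are those of Harnack curves \cite{IV}, which are the extremal curves for the area bound \cite{MR}.

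Polynomials are real throughout. We write $|K|$ for Lebesgue measure, and $C$ for constants that may change from one use to the next.

\section{A lower bound of the degree}\label{seclower}

In this section and the next we fix charts $z_j=(x_j,y_j)$ with disjoint boxes and vertices $v_j$, and numbers $\lambda_j>0$, for $1\le j\le N$. For Theorem \ref{polythm} we take $\lambda_j=1$, and choose a chart at each vertex so that $\partial\Pi$ coincides with $\{\max(x_j,y_j)=0\}$ near the box.

Let $\Omega$ be the disjoint union of the squares $\Omega_j=[-\lambda_j,0]^2$. Put
\[
A=|\Omega|=\sum\lambda_j^2,\qquad \Lambda=1+\max\lambda_j .
\]
The parameter $L$ tends to infinity along a sequence. Polynomials may depend on $L$, and constants do not.

Given a chart $(x,y)$, we attach to $w\in\mathbb R^2$ the torus $\{|x|=e^{Lw_1},|y|=e^{Lw_2}\}\subset\mathbb C^2$. We say that its four real points lie \emph{over} $w$. For $w\in\Omega_j$ the chart $z_j$ is understood. Call $w$ \emph{odd} for $f$ if the product of the values of $f$ at these four points is negative. We will prove

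\begin{Lem}\label{lowerbd}
If the odd points for $f$ have measure $A-o(1)$ in $\Omega$, then $\deg f\ge(\sqrt{2A}/\pi-o(1))L$.
\end{Lem}

This gives the lower bound on $n(L)$ in Theorem \ref{mainthm}, where every point of $\Omega$ is odd.

For Theorem \ref{polythm}, suppose that the Hausdorff distance is less than $e^{-L}$. We may assume $n=O(L)$. Call a point wrong if it is in $\Pi$ and $f\le0$, or outside $\Pi$ and $f\ge0$. A wrong point at distance more than $e^{-L}$ from $\partial\Pi$ is within $e^{-L}$ of $\{f=0\}$. By Wongkew's theorem \cite{Wongkew}, the $\rho$-neighbourhood of a curve of degree $n$ meets a unit square in area $O(n\rho+n^2\rho^2)$. Apply this, after rescaling, to the dyadic rectangles $|x_j|\sim a$, $|y_j|\sim b$ with $e^{-L+\sqrt L}\le a,b\le1$. Here $\rho=O(e^{-\sqrt L})$, so the wrong points fill a proportion $o(1)$ of each rectangle, uniformly. Thus Lemma \ref{lowerbd} applies with $A=N$.

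We now set up the reduction of Lemma \ref{lowerbd}. If $F=\sum a_pz^p$ is a Laurent polynomial in a chart $z$, put
\begin{equation}
\|F\|_w=\sum_p|a_p|e^{Lp\cdot w},\qquad \nu_F(w)=L^{-2}\log\|F\|_w .
\end{equation}
The norm is submultiplicative and bounds $|F|$ on the torus of $w$. The function $\nu_F$ is convex, and for a monomial $az^p$ it is affine with slope $p/L$. A polynomial can be expanded in every chart, so for a polynomial $\nu_F$ is defined on all of $\Omega$.

For a convex function $u$, let $\partial u(B)$ be the set of slopes of supporting planes at points of $B$. By Alexandrov's theorem \cite[Theorem 14.25]{Villani}, at almost every point $u$ has a second order Taylor expansion and $\partial u$ has the corresponding first order expansion. Hence
\begin{equation}\label{density}
\begin{split}
&|\partial u(B)|\ge\kappa|B|\text{ for all closed discs }B\subset\operatorname{int}\Omega\\
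&\qquad\Longrightarrow\quad\det\nabla^2u\ge\kappa\text{ almost everywhere.}
\end{split}
\end{equation}

\begin{Defn}
A pair of positive numbers $(c,\kappa)$ is \emph{attainable} along our sequence if there is a continuous function $u$ on $\Omega$, convex on each square and with $\det\nabla^2u\ge\kappa$ almost everywhere, that has the following property. For every $w_0\in\Omega$ there are polynomials $F$ of degree $\le cL$ with
\begin{equation}\label{attain}
\nu_F\le u+o(1)\ \text{ uniformly on }\Omega,\qquad \nu_F(w_0)\to u(w_0).
\end{equation}
\end{Defn}

Fix a chart $z$, and let $\psi$ be smooth with positive definite Hessian near a closed disc $B$. Let $\mathcal M(\psi,B)$ be the set of Laurent monomials $m=az^p$, $a>0$, such that $\nu_m$ is tangent to $\psi$ at a point of $B$. There is exactly one for each $p\in\mathbb Z^2\cap L\nabla\psi(B)$. The next lemma is the main tool for both bounds.

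\begin{Lem}\label{peak}
Let $(c,\kappa)$ be attainable and let $\theta>0$. There are finitely many disjoint closed discs $B_i\subset\Omega$ with $\sum|B_i|\ge A-\theta$, convex quadratic functions $q_i$ with $\det\nabla^2q_i>4\kappa$, and $\gamma>0$, all independent of $L$, with the following property. For large $L$ there are functions $E_i$, each the square of a real Laurent polynomial in the chart of $B_i$, such that:
\begin{enumerate}
\item[(a)] $\|E_i-1\|_w\le e^{-\gamma L}$ for $w\in B_i$;
\item[(b)] for every $m\in\mathcal M(q_i,B_i)$, the product $E_im$ is a polynomial of degree $\le(2c+\theta)L$, and $\nu_{E_im}\le q_k-\gamma$ on $B_k$ for all $k\ne i$.
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lowerbd}, assuming Lemma \ref{peak}]
First we note that
\begin{equation}\label{parity}
\prod_{\pm,\pm}f(\pm a,\pm b)<0\quad\Longrightarrow\quad f\text{ has a zero on }\{|x|=a,\ |y|=b\}.
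\end{equation}
Indeed, if there is no such zero, the number of zeros of $f(x,\cdot)$ in $|y|<b$ is constant on the circle $|x|=a$. For $x=\pm a$ the nonreal zeros come in pairs, so this number is odd exactly when $f(x,b)f(x,-b)<0$. The product is therefore positive. This argument applies to any function that is holomorphic near the closed bidisc and real at real points.

Suppose that $\deg f\le cL$ along a sequence. Normalize $f$ so that its coefficients in the first chart have absolute sum $1$. A change of chart alters this sum by a factor $e^{O(L)}$, and $\nu_f$ is $c$-Lipschitz. After passing to a subsequence, $\nu_f$ therefore converges uniformly on $\Omega$ to a function $u$ that is convex on each square.

Let $R_f(w)$ be $L^{-2}$ times the mean of $\log|f|$ on the torus of $w$. This is the rescaled Ronkin function, and it is convex. Mahler's inequality \cite{Mahler} says that
\[
0\le\nu_f-R_f\le L^{-2}\deg f\cdot\log4,
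\]
so $R_f\to u$. The amoeba $\mathcal A$ is the set of $w$ whose torus contains a zero of $f$. The theorem of Passare and Rullg{\aa}rd (\cite{PR}; see also \cite[Corollary 1]{MR}) states that
\[
|\partial R_f(B)|\ge\pi^{-2}|B\cap\mathcal A|
\]
for Borel sets $B$; our rescaling leaves it unchanged. By (\ref{parity}), $|B\cap\mathcal A|\to|B|$ for every closed disc $B\subset\operatorname{int}\Omega$. Any neighbourhood of the compact set $\partial u(B)$ eventually contains $\partial R_f(B)$. Hence $|\partial u(B)|\ge\pi^{-2}|B|$, and by (\ref{density}) the pair $(c,\pi^{-2})$ is attainable, with $F=f$.

Apply Lemma \ref{peak}. We claim that the polynomials $E_im$, $m\in\mathcal M(q_i,B_i)$, are linearly independent for large $L$. Suppose that $\sum c_{i,m}E_im=0$ and $\max|c_{i,m}|=|c_{k,m'}|=1$. Let $w\in B_k$ be the point where $\nu_{m'}$ touches $q_k$. Then
\[
\Big\|\sum_mc_{k,m}m\Big\|_w\ge\|m'\|_w=e^{L^2q_k(w)}.
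\]
By (a) and (b), this sum differs from $\sum c_{i,m}E_im=0$ by a function of norm $O(L^2e^{-\gamma L})e^{L^2q_k(w)}$. This is a contradiction.

The set $\mathcal M(q_i,B_i)$ has $(|B_i|\det\nabla^2q_i+o(1))L^2$ elements. Counting dimensions gives
\[
4\pi^{-2}(A-\theta)\le\tfrac12(2c+\theta)^2 .
\]
Letting $\theta\to0$ we obtain $c\ge\sqrt{2A}/\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{peak}]
We first describe the plan. Near a point where $u$ is differentiable, all the important terms of $F$ have nearly the same exponent. A differential operator of small order can therefore remove all but one of them. What remains is used as a cutoff function. A small strictly convex addition to $u$ makes the cutoff decay, and Vitali's theorem lets us fill $\Omega$ with such cutoffs.

Choose $\delta>0$ small in terms of $\theta$, and then $\eta>0$ much smaller than $\delta\theta$. Let $\Omega'$ be the union of the squares $\Omega_j'=(-\lambda_j,-\delta)^2$, and put
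\[
b(w)=\tfrac\eta2|w+(\Lambda,\Lambda)|^2,\qquad U=2u+b .
\]
On $\Omega$ we have $\nabla b\in[\eta,\Lambda\eta]^2$, and $b(0)=\Lambda^2\eta$. Fix $w_0\in\Omega_j'$ at which $u$ has a second order expansion with $\det\nabla^2u(w_0)\ge\kappa$. Let $t_u$ and $t_b$ be the tangent planes of $u$ and $b$ at $w_0$.

\emph{Step 1: isolating a monomial.} Take $F$ as in (\ref{attain}) and expand it in the chart $z_j=(x,y)$. Every term $m=az_j^p$ satisfies $\nu_m\le u+o(1)$ on $\Omega_j$. Evaluate this at a small fixed distance from $w_0$, in the direction of $p/L-\nabla u(w_0)$. Since $u$ is differentiable at $w_0$, for every $\eta'>0$ there is $\gamma'>0$ such that, for large $L$,
\begin{equation}\label{farterms}
|p/L-\nabla u(w_0)|\ge\eta'\quad\Longrightarrow\quad\nu_m(w_0)\le u(w_0)-\gamma' .
\end{equation}
Let $m_0$ be a term of $F$ with the largest norm at $w_0$, and let $(\alpha,\beta)$ be its exponent. There are $O(L^2)$ terms, so $\nu_{m_0}(w_0)\to u(w_0)$. By (\ref{farterms}), $\nu_{m_0}\to t_u$ as affine functions.

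Put $J=\lfloor\eta L\rfloor$ and
\[
\mathcal D=\prod_{l=1}^J\Big(1-\frac{(x\partial_x-\alpha)^2}{l^2}\Big)\Big(1-\frac{(y\partial_y-\beta)^2}{l^2}\Big).
\]
This operator does not raise degrees. It fixes $m_0$, kills the other terms with $|p-(\alpha,\beta)|_\infty\le J$, and multiplies each remaining term by a number of modulus at most $(CL)^{4J}=e^{o(L^2)}$. By (\ref{farterms}) with $\eta'=\eta/2$, and because all slopes are bounded, $\|\mathcal DF/m_0-1\|_w\le e^{-L^2/C}$ on a fixed neighbourhood of $w_0$. Also $\nu_{\mathcal DF}\le u+o(1)$ on $\Omega_j$.

In another chart, $x\partial_x$ and $y\partial_y$ are vector fields with affine coefficients. For $w\in\Omega_k$, each increases the norm of a polynomial of degree $\le cL$ by a factor at most $CLe^{\Lambda L}$. Therefore $\nu_{\mathcal DF}\le u+4\Lambda\eta+o(1)$ on $\Omega_k$.

To undo this loss, fix a polynomial $W$ of degree $\le N$ with $W(v_j)=1$ and $W(v_k)=0$ for $k\ne j$. Then $\|W-1\|_w\le Ce^{-\delta L}$ on $\Omega_j'$, and $\|W\|_w\le Ce^{-\delta L}$ on $\Omega_k'$. Set
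\[
H=W^{\lceil5\Lambda^2\eta L/\delta\rceil}\,\mathcal DF,\qquad E=(H/m_0)^2 .
\]
Then $\deg H\le(c+C\eta/\delta)L$, where $C$ depends only on $N$ and $\Lambda$. For some $\rho,\gamma>0$ depending on $w_0$ we have
\begin{align}
\|E-1\|_w&\le e^{-\gamma L}&&\text{on the disc }\{|w-w_0|\le\rho\}\subset\Omega_j',\label{H1}\\
\nu_H&\le u+o(1)&&\text{on }\Omega_j',\label{H2}\\
\nu_H&\le u-\Lambda^2\eta+o(1)&&\text{on }\Omega_k',\ k\ne j.\label{H3}
\end{align}

\emph{Step 2: a quadratic cap.} For small $r>0$, let $q$ be the second order Taylor polynomial of $U$ at $w_0$ plus $\frac\eta4(r^2-|w-w_0|^2)$. Its Hessian is $2\nabla^2u(w_0)+\frac\eta2I$, so $\det\nabla^2q>4\kappa$. Let $B$ and $\widehat B$ be the closed discs about $w_0$ of radii $(1-\delta)r$ and $(1+\delta)r$. Decrease $\rho$ so that the Taylor remainder of $U$ is at most $\frac{\eta\delta}{8}|w-w_0|^2$ for $|w-w_0|\le\rho$. Then for $r<\rho/2$,
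\begin{equation}\label{cap}
q>U\ \text{ on }B,\qquad q<U\ \text{ on }\{|w-w_0|\le\rho\}\setminus\widehat B .
\end{equation}

Let $m\in\mathcal M(q,B)$ and $\mu=m/m_0^2$, so that $Em=H^2\mu$. The coefficients of $\nu_m$ differ from those of $2t_u+t_b$ by $O(r)$. Hence, coefficient by coefficient,
\[
\nu_\mu=t_b+O(r)+o(1),
\]
uniformly in $m$, with a constant depending on $w_0$. For small $r$ and large $L$, the exponent of $\mu$ therefore lies in $[0,2\Lambda\eta L]^2$. So $Em$ is a polynomial, of degree at most $(2c+C\eta/\delta)L\le(2c+\theta)L$.

We claim that for all sufficiently small $r$,
\begin{equation}\label{below}
\nu_{Em}\le U+o(1)\quad\text{on }\Omega'\setminus\widehat B .
\end{equation}
Within distance $\rho$ of $w_0$ this follows from (\ref{H1}), (\ref{cap}) and $\nu_m\le q$. On the rest of $\Omega_j'$, (\ref{H2}) gives
\[
\nu_{Em}\le2u+t_b+O(r)+o(1)\le U-\tfrac\eta2\rho^2+O(r)+o(1).
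\]
On $\Omega_k'$ with $k\ne j$, the functions $x_j,y_j$ have bounded norm. The norm of $\mu$ there is thus at most $e^{O(L)}$ times its coefficient, which gives $\nu_\mu\le t_b(0)+O(r)+o(1)$. Since $t_b(0)\le\Lambda^2\eta$, (\ref{H3}) gives $\nu_{Em}\le2u-\Lambda^2\eta+O(r)+o(1)$. This proves (\ref{below}).

\emph{Step 3: covering.} Steps 1 and 2 apply to almost every $w_0\in\Omega'$ and all sufficiently small $r$. By Vitali's covering theorem we can select finitely many disjoint discs $\widehat B_i$ of total area at least $|\Omega'|-\delta$. Take the corresponding $B_i,q_i,E_i$. Then $\sum|B_i|\ge A-C\delta\ge A-\theta$. Property (a) is (\ref{H1}). For $k\ne i$ the disc $B_k$ lies in $\Omega'\setminus\widehat B_i$, and $q_k-U$ has a positive minimum on it. So (\ref{below}) gives (b), after decreasing $\gamma$.
\end{proof}

\section{An upper bound of the degree}

We define a set $X\subset\mathbb R^2$, depending on $L$, and a sign function $\sigma$ on it.

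For Theorem \ref{mainthm}, $X$ is the union over $j$ of the part of the $j$-th box where $|\max(x_j,y_j)|\ge e^{-\lambda_jL}$, and there $\sigma=\sgn\max(x_j,y_j)$.

For Theorem \ref{polythm}, $X$ is the set of points at distance at least $C_0e^{-L}$ from $\partial\Pi$, and $\sigma$ is $1$ in $\Pi$ and $-1$ outside. We take $C_0$ so large that $|\max(x_j,y_j)|\ge e^{-L}$ on the part of $X$ in the $j$-th box. If $f$ has sign $\sigma$ on $X$, then $\{f>0\}$ is at Hausdorff distance $O(e^{-L})$ from $\Pi$.

The following lemma therefore completes both proofs.

\begin{Lem}\label{upperbd}
There are polynomials of degree $\le(\sqrt{2A}/\pi+o(1))L$ with sign $\sigma$ on $X$.
\end{Lem}

We will share the space of polynomials among the $N$ charts without waste, produce the correct signs over most of $\Omega$, and then repair the rest at negligible cost.

For the first task we use the variational principle behind Donaldson's balanced metrics \cite{Donaldson}. The lemma is an elementary substitute for solving a non-Archimedean Monge--Amp\`ere equation as in \cite{BFJ}. A related division of a linear system among several points is given by Trusiani's multipoint Okounkov bodies \cite{Trusiani}.

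\begin{Lem}\label{balanced}
Let $c>0$. Every sequence $L\to\infty$ has a subsequence along which $(c,c^2/(2A))$ is attainable.
\end{Lem}

\begin{proof}
Let $F_1,\dots,F_D$ be a basis of the polynomials of degree $\le cL$, so that $D\sim c^2L^2/2$. Let $\mathbf a_{j,p}\in\mathbb R^D$ be the vector of coefficients of $z_j^p$ in $F_1,\dots,F_D$, and put
\[
\Phi(w)=\sum_p|\mathbf a_{j,p}|^2e^{2Lp\cdot w}\qquad(w\in\Omega_j).
\]
Choose the basis to minimize $\int_\Omega\log\Phi$ among those whose matrix, relative to a fixed basis, has determinant $1$. A minimum exists, because for fixed $L$ the function $\Phi$ is at least a positive constant times the squared norm of this matrix.

Put $h_{j,p}=\int_{\Omega_j}e^{2Lp\cdot w}\Phi^{-1}dw$. Vary the basis by $e^{sY}$, with $Y$ symmetric of trace zero, and differentiate at $s=0$. We find that $\sum h_{j,p}\mathbf a_{j,p}\mathbf a_{j,p}^T$ is a multiple of the identity. Its trace is $A$ and its summands are positive semidefinite, so $h_{j,p}|\mathbf a_{j,p}|^2\le A/D$. Thus, on $\Omega_j$, the functions $\omega_p=|\mathbf a_{j,p}|^2e^{2Lp\cdot w}/\Phi$ satisfy
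\begin{equation}\label{transport}
\sum_p\omega_p=1,\qquad\int_{\Omega_j}\omega_p\le\frac AD .
\end{equation}

Multiply the basis by a scalar so that $\Phi=1$ at the point $0\in\Omega_1$. This does not change the $\omega_p$. As in Section \ref{seclower}, the convex functions $u_L=(2L^2)^{-1}\log\Phi$ are uniformly bounded and Lipschitz, so a subsequence converges uniformly to some $u$. Since $\max_i\nu_{F_i}=u_L+o(1)$, condition (\ref{attain}) holds with $F$ a suitable basis element.

Let $B\subset\operatorname{int}\Omega_j$ be a closed disc, and let $V$ be a finite union of open discs containing $\partial u(B)$. Each nonzero $\omega_p$ equals $e^{2L^2(l_p-u_L)}$, where $l_p\le u_L$ is affine with slope $p/L$. There is $\gamma>0$ such that, for large $L$, we have $l_p\le u_L-\gamma$ on $B$ whenever $p/L\notin V$. Otherwise a limit of such $l_p$ would support $u$ at a point of $B$ and have slope outside $V$. So (\ref{transport}) gives
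\[
|B|\le\frac AD\,\#(\mathbb Z^2\cap LV)+o(1)=\frac{2A}{c^2}|V|+o(1).
\]
Shrink $V$ to $\partial u(B)$ and apply (\ref{density}).
\end{proof}

The next lemma produces the signs. Its threshold $\pi^{-2}$ is the constant that appeared in the lower bound.

\begin{Lem}\label{theta}
Fix a chart $z=(x,y)$. Let $\psi$ be smooth with positive definite Hessian near a closed disc $B$, and suppose that $\det\nabla^2\psi>\pi^{-2}$ on a compact set $K\subset\operatorname{int}B$. For large $L$ there are real linear combinations $\Theta,\Theta^+$ of $\mathcal M(\psi,B)$, with bounded coefficients, such that $|\Theta|\le\Theta^+$ at all real points with $xy\ne0$, and
\[
\sgn(\max(x,y))\,\Theta\ \gtrsim\ e^{L^2\psi(w)}\ \gtrsim\ \Theta^+
\]
at the points over $w$, uniformly for $w\in K$.
\end{Lem}

\begin{proof}
For $S$ positive definite and $\xi\in\mathbb R^2$, put
\[
\vartheta(S,\xi)=\sum_{p\in\mathbb Z^2}(-1)^{p_1p_2}e^{-\frac12(p-\xi)^TS^{-1}(p-\xi)} .
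\]
We first show that $\vartheta>0$ when $\det S>\pi^{-2}$. This rests on a classical theta identity, familiar from the Zak transform of a Gaussian.

If $\det S=\pi^{-2}$, we can write $v^TS^{-1}v=\pi(av_1^2+a^{-1}(v_2+\beta v_1)^2)$ with $a>0$. Poisson summation in $p_2$ gives
\[
\vartheta=\sqrt{2a}\sum_{p_1,k\in\mathbb Z}\exp\Big(-\frac{\pi a}2(v_1^2+d^2)+i\pi d(\xi_2-\beta v_1)\Big),
\]
where $v_1=p_1-\xi_1$ and $d=p_1-2k$. The two numbers $(v_1\pm d)/2$ range independently over $\mathbb Z-\xi_1/2$. Therefore
\[
\vartheta=\sqrt{2a}\,\Big|\sum_{s\in\mathbb Z-\xi_1/2}e^{-\pi(a+i\beta)s^2+i\pi\xi_2s}\Big|^2 .
\]
This is nonnegative and not identically zero. If $\det S>\pi^{-2}$, choose $t<1$ with $\det(tS)=\pi^{-2}$. Then $\vartheta(S,\cdot)$ is a positive multiple of the convolution of $\vartheta(tS,\cdot)$ with the Gaussian of covariance $(1-t)S$, so it is strictly positive. It is also continuous, and $2\mathbb Z^2$-periodic in $\xi$. Hence it is bounded below by a positive constant for $S\in\nabla^2\psi(K)$.

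The elements of $\mathcal M(\psi,B)$ are $m_p=e^{-L^2\psi^*(p/L)}z^p$, where $\psi^*$ is the Legendre transform. Choose a closed disc $B'\subset\operatorname{int}B$ with $K\subset\operatorname{int}B'$, and set
\[
\Theta=\sum_{p\in\mathbb Z^2\cap L\nabla\psi(B')}(-1)^{p_1p_2}m_p,\qquad
\Theta^+=C\sum_{p\in2\mathbb Z^2\cap L\nabla\psi(B)}m_p .
\]
For $p$ in the first sum, choose $e\in\{0,1\}^2$ with $p\pm e\in2\mathbb Z^2$. Both $m_{p\pm e}$ occur in the second sum. Since $\psi^*$ has bounded second derivatives, $m_p^2\le Cm_{p+e}m_{p-e}$. Hence $|\Theta|\le\Theta^+$ if the constant in $\Theta^+$ is large.

Let $w\in K$, $\xi=L\nabla\psi(w)$ and $S=\nabla^2\psi(w)$. Over $w$, Taylor's formula gives
\[
e^{-L^2\psi(w)}|m_p|=\exp\Big(-\tfrac12(p-\xi)^TS^{-1}(p-\xi)+O(|p-\xi|^3/L)\Big).
\]
By uniform convexity, the left side is also at most $e^{-|p-\xi|^2/C}$. This proves the bound on $\Theta^+$ and controls the tail of $\Theta$.

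Let $x,y$ have signs $(-1)^{e_1},(-1)^{e_2}$, with $e_1,e_2\in\{0,1\}$. Since
\[
p_1p_2+e_1p_1+e_2p_2=(p_1+e_2)(p_2+e_1)-e_1e_2,
\]
we obtain, uniformly in $w\in K$,
\[
e^{-L^2\psi(w)}\Theta=(-1)^{e_1e_2}\vartheta(S,\xi+(e_2,e_1))+o(1).
\]
Finally $(-1)^{e_1e_2}=\sgn\max(x,y)$.
\end{proof}

It remains to patch. We continue to work along a fixed sequence of values of $L$. For sets $Y\subset X$ depending on $L$, let $\cost(Y)$ be the infimum of those $c\ge0$ for which there are polynomials $P,Q$ of degree $\le(c+o(1))L$ with
\begin{equation}
Q>0\text{ and }|P|\le Q\text{ on }\mathbb R^2,\qquad \sigma P/Q\ge e^{-o(L)}\text{ on }Y .
\end{equation}

\begin{Lem}\label{patch}
\begin{enumerate}
\item[(i)] Let $g$ be a rational function of bounded degree, possibly depending on $L$, whose denominator has no real zeros. Then
\[
\cost(Y)\le\cost(Y\cap\{|g|\ge\tfrac12\})+\cost(Y\cap\{|g|\le2\}).
\]
\item[(ii)] If $\sigma$ is constant on $Y$, then $\cost(Y)=0$. The same holds if, for some affine function $l$, we have $\sigma=\sgn l$ and $e^{-CL}\le|l|\le1$ on $Y$.
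\item[(iii)] If $Y$ lies over a fixed compact set $K\subset[-\Lambda,0]^2$ in one of our charts, then $\cost(Y)\le C|K|^{1/2}$, where $C$ depends only on $\Lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $R_1,R_2$ be quotients $P/Q$ for the two sets, with $\sigma R_i\ge e^{-h}$ there and $0\le h=o(L)$. Put $k=\lceil h\rceil+1$ and
\[
R=\frac{g^{2k}R_1+R_2}{g^{2k}+1}.
\]
Then $|R|\le1$, and the degrees add up to within $o(L)$. On the part of $Y$ where $\frac12\le|g|\le2$ we have $\sigma R\ge e^{-h}$. On the rest of $Y$ we have $\sigma R\ge(e^{-h}-4^{-k})/2\ge e^{-h}/4$.

(ii) In the first case take $P/Q=\pm1$. In the second, take the average of the functions $2a_il/(a_i^2+l^2)$, where $a_i=e^{-i\sqrt L}$ and $0\le i\le C\sqrt L$. Its degree is $O(\sqrt L)$. On $Y$ all its terms have the sign of $l$, and one has modulus at least $e^{-\sqrt L}$.

(iii) On the closed disc of radius $3\Lambda$ about $0$, choose a smooth function $\phi>0$ with $\phi\ge1$ on $K$ and with $\int\phi$ as close to $|K|$ as we like. By \cite{CNS}, the Dirichlet problem $\det\nabla^2\psi=\phi$, with $\psi=0$ on the boundary, has a smooth convex solution.

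The image of $\nabla\psi$ has area $\int\phi$ and contains the open disc of radius $\max|\psi|/(6\Lambda)$ about $0$. By convexity, it follows that $|\nabla\psi|\le C(\int\phi)^{1/2}$ on the disc $B$ of radius $2\Lambda$. Apply Lemma \ref{theta}. Multiply $\pm\Theta$ and $\Theta^+$ by an even power of $xy$ to clear denominators, and add $e^{-L^3}$ to the second. This gives $P$ and $Q$ of degree at most $C(\int\phi)^{1/2}L+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upperbd}]
It suffices to show that every sequence has a subsequence along which $\cost(X)\le\sqrt{2A}/\pi$. Take the subsequence given by Lemma \ref{balanced} with $c=\sqrt{2A}/(2\pi)$, so that $4\kappa=\pi^{-2}$. Apply Lemma \ref{peak} with a small $\theta$. Choose concentric closed discs $B_i''\subsetneq B_i'\subsetneq B_i$ with $\sum|B_i''|\ge A-2\theta$.

Let $\Theta_i,\Theta_i^+$ be given by Lemma \ref{theta} for $q_i$, $B_i$ and $K=B_i'$. Put
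\[
P=\sum_i\pm E_i\Theta_i,\qquad Q=e^{-L^3}+\sum_iE_i\Theta_i^+,
\]
where the sign is the one for which $\sigma=\pm\sgn\max(x,y)$ in the chart of $B_i$. These are polynomials of degree at most $(2c+\theta)L$. Since the $E_i$ are squares, $|P|\le Q-e^{-L^3}$ off the axes of the charts, and hence everywhere. Over $w\in B_k'$, properties (a) and (b) show that $P$ and $Q$ differ from $\pm\Theta_k$ and $\Theta_k^+$ by $o(e^{L^2q_k(w)})$. So the part of $X$ over $\bigcup B_i'$ has cost at most $2c+\theta$.

Cover each $B_i''$ by finitely many closed rectangles $[s,s']\times[t,t']$ in the interior of $B_i'$. To each rectangle attach, in the corresponding chart, the function
\[
\frac{x^2}{x^2+e^{2Ls}}\cdot\frac{e^{2Ls'}}{x^2+e^{2Ls'}}\cdot\frac{y^2}{y^2+e^{2Lt}}\cdot\frac{e^{2Lt'}}{y^2+e^{2Lt'}},
\]
and let $g$ be $40$ times the sum of these functions. Then $g>2$ over $\bigcup B_i''$, and $g=o(1)$ uniformly at the real points not over $\bigcup B_i'$. By Lemma \ref{patch}(i),
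\[
\cost(X)\le2c+\theta+\cost(X'),
\]
where $X'$ consists of the points of $X$ that are not over $\bigcup B_i''$.

Every point $a$ other than a vertex is the centre of a closed disc, of some radius $2r_a$, in which $X$ has cost zero by Lemma \ref{patch}(ii). At a vertex choose $r_a$ so that this disc lies in the box. Outside a fixed large disc $\sigma$ is constant on $X$. Cover the large disc by finitely many open discs with distinct centres $a$ and radii $r_a$, and apply (i) successively with $g=|\cdot-\,a|^2/(2r_a^2)$. We find that $\cost(X')$ is at most the sum of the costs of its parts in the $N$ boxes.

In the $j$-th box apply (i) with $g=4e^{\lambda_jL}x_j$, and then with $g=4e^{\lambda_jL}y_j$. At points of $X$ where either function has modulus at most $2$, we have $\max(x_j,y_j)>0$, so $\sigma$ is constant. For large $L$, what is left lies over
\[
K_j=[-\lambda_j-\theta,0]^2\setminus\bigcup_{B_i\subset\Omega_j}\operatorname{int}B_i'',
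\]
which has area $O(\theta)$. By (iii), $\cost(X)\le\sqrt{2A}/\pi+O(\sqrt\theta)$. Now let $\theta\to0$.
\end{proof}

\section{A uniform bound of the number of turns}

In this section we prove Theorem \ref{countthm}. All constants are absolute. We will intersect the complex zero set with its translates, in the spirit of the use of B\'ezout's theorem in \cite{Guthendpoint,ZhangBL}.

Suppose that $f$ has turns of size $\varepsilon=e^{-L}$ in finitely many disjoint congruent squares. After a dilation the charts are isometries, and the unit balls of $\mathbb C^2$ about their vertices are disjoint. After adding a small constant to $f$, we may assume that $0$ is a regular value of $f$ on $\mathbb C^2$. Let $Z$ be the complex zero set and $\mathcal K\le0$ its Gaussian curvature. The Gauss map has degree at most $n(n-1)$, so
\begin{equation}\label{totalcurv}
\int_Z|\mathcal K|\le Cn^2 .
\end{equation}
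Let $t(z)\in\mathbb C^2$ be a unit tangent vector to $Z$ at $z$. For a vertex $v$, define the Hermitian matrix
\[
G_v(\tau)=e^{-2\tau}\int_{Z\cap\{|z-v|<4e^\tau\}}t\,\bar t^{\,T}.
\]

\begin{Lem}\label{local}
Suppose that $L$ is large and $\int_{Z\cap\{|z-v|<1\}}|\mathcal K|\le L^2$. Then $\det G_v(\tau)\gtrsim(L/\log L)^2$ for a set of $\tau\in[-2L/3,-L/3]$ of measure $\gtrsim L$.
\end{Lem}

\begin{proof}
We use the chart $z=(x,y)$ of the turn, so that $v=0$. We first discard the nearly flat sheets of $Z$, which cannot affect the signs. What remains has area polynomial in $L$, so its density is almost constant over long ranges of scales. On those ranges we use a length--area argument.

\emph{Step 1: removing flat sheets.} Write $D(p,r)$ for an intrinsic disc in $Z$. Call $p\in Z$ flat if $|\mathcal K|\le1$ on $D(p,1/8)$. The second fundamental form has squared norm $2|\mathcal K|$. So a curvature bound on a disc of definite radius makes $Z$, near the centre, a holomorphic graph of definite size with bounded derivatives.

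If $p$ is not flat, then $\int_{D(p,1/4)}|\mathcal K|\gtrsim1$, by the point selection argument of \cite{CS}. Indeed, let $p'$ maximize $(\frac14-\operatorname{dist}_Z(p,\cdot))^2|\mathcal K|$ on this disc, and rescale so that $|\mathcal K(p')|=1$. Then $|\mathcal K|\le4$ on $D(p',1/16)$. Cauchy's estimates for the graph give $|\mathcal K|\ge\frac12$ on a disc of absolute radius.

Consequently the nonflat points with $|z|<1/2$ are covered by $O(L^2)$ discs $D(p,1/2)$ centred among them. Integrating the Jacobi equation $J''=|\mathcal K|J$ in polar coordinates, up to the cut locus, gives
\[
\operatorname{Area}D(p,r)\le\pi r^2+\frac{r^2}2\int_{D(p,r)}|\mathcal K| .
\]
So these nonflat points have total area $O(L^4)$.

Let $r_0$ be a small absolute constant and $\mathbf B=\{|z|<r_0\}$. A component $\Gamma$ of $Z\cap\mathbf B$ that contains a flat point is a nearly flat graph, biholomorphic to a disc. It is defined in $\mathbf B$ by an equation $h=\zeta_2-\varphi(\zeta_1)=0$ in suitable unitary coordinates.

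We claim that $\Gamma\ne\bar\Gamma$. Otherwise conjugation has a fixed point on the disc $\Gamma$. Through this point passes a real arc of $Z$, with bounded curvature for an absolute length in both directions. The arc contains points $\pm\sqrt{r_0}\,e+O(r_0)$ for some real unit vector $e$. At one of them $\max(x,y)\gtrsim\sqrt{r_0}$. For large $L$ this contradicts the definition of a turn.

Such components therefore come in conjugate pairs. Divide $f$ by $h(z)\overline{h(\bar z)}$ for each pair. The quotient is holomorphic in $\mathbf B$, is real at real points, and has the sign of $f$ at the real points where $f\ne0$. Its zero set $Z'\subset Z$ is invariant under conjugation and has area $O(L^4)$.

\emph{Step 2: choosing scales.} By Lelong's monotonicity formula,
\[
d(\tau)=e^{-2\tau}\operatorname{Area}(Z'\cap\{|z|<e^\tau\})
\]
is nondecreasing. The change of sign on the diagonal shows that $Z'$ passes within $2\varepsilon$ of $0$. Hence $1\lesssim d\lesssim L^4$ on $[-2L/3,-L/3]$. Put $\ell=L/(C_1\log L)$ with $C_1$ large, and cut this range into intervals $[\tau_0,\tau_0+4\ell]$, discarding a remainder. The function $d$ can double only $O(\log L)$ times. So at least half of the intervals satisfy $d(\tau_0+4\ell)\le2d(\tau_0)$. Fix one of these.

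The function
\[
\Psi=\max\Big(\frac{(\log|y|-\tau_0)_+^2}{2\ell},\ 9(\log|z|-\tau_0-3\ell)\Big)
\]
is subharmonic on $Z'$. It equals its first argument for $|z|<e^{\tau_0+3\ell}$, and its second near $|z|=e^{\tau_0+4\ell}$. Since $\Delta|z|^2=4$ on $Z'$, the flux of $\log|z|$ through $\{|z|=e^\tau\}$ is $2d(\tau)$ for almost every $\tau$. The divergence theorem gives
\[
\int_{Z'\cap\{|z|<e^{\tau_0+3\ell},\ |y|>e^{\tau_0}\}}\big|\nabla\log|y|\big|^2\le18\,\ell\,d(\tau_0+4\ell)\le36\,\ell\,d(\tau_0).
\]
Put $Z_\tau=Z'\cap\{e^\tau/2\le|z|<4e^\tau,\ |y|>e^{\tau_0}\}$. By Fubini's theorem and Markov's inequality, a set of $\tau\in[\tau_0+2\ell,\tau_0+3\ell-2]$ of measure at least $\ell/2$ satisfies
\begin{equation}\label{energy}
\int_{Z_\tau}\big|\nabla\log|y|\big|^2\le Cd(\tau_0),
\end{equation}
together with the same statement with $x$ and $y$ exchanged. Over all the chosen intervals, these $\tau$ have measure $\gtrsim L$.

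\emph{Step 3: length and area.} Fix such a $\tau$, and let $\tilde x=x+\beta y$ with $-1\le\beta\le1$. For $e^\tau\le a\le2e^\tau$ and $e^{\tau_0}<b\le e^{\tau_0+\ell}$, the four points $(\tilde x,y)=(\pm a,\pm b)$ lie in the four quadrants of the chart, with $|x|,|y|\ge\varepsilon$. By (\ref{parity}), $Z_\tau$ meets the torus $\{|\tilde x|=a,|y|=b\}$.

Thus the image of $Z_\tau\cap\{|\tilde x|\ge e^\tau\}$ under $(\log|\tilde x|,\log|y|)$ has area at least $\ell\log2$. The Jacobian of this map is at most $e^{-\tau}|t_1+\beta t_2|\,\big|\nabla\log|y|\big|$. By Cauchy--Schwarz and (\ref{energy}),
\[
e^{-2\tau}\int_{Z_\tau}|t_1+\beta t_2|^2\gtrsim\frac{\ell^2}{d(\tau_0)} .
\]
The same holds with the two coordinates exchanged.

Let $G'\le G_v(\tau)$ be the matrix defined with $Z'$ in place of $Z$. It is real, because $Z'$ is invariant under conjugation. So we have shown that its smaller eigenvalue is $\gtrsim\ell^2/d(\tau_0)$. Its trace is at least $d(\tau_0)$. Therefore $\det G_v(\tau)\ge\det G'\gtrsim\ell^2$.
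\end{proof}

\begin{proof}[Proof of Theorem \ref{countthm}]
Fix $\tau\in[-2L/3,-L/3]$. The map $(z,z')\mapsto z-z'$ on $Z\times Z$ has real Jacobian $|\det(t(z),t(z'))|^2$. The integral of this Jacobian over pairs with both points within $4e^\tau$ of $v$ is $2e^{4\tau}\det G_v(\tau)$. All such pairs are mapped into the ball of radius $8e^\tau$ about $0$. By B\'ezout's theorem, almost every point has at most $n^2$ preimages. Hence
\[
\sum_v\det G_v(\tau)\le Cn^2 .
\]
Integrating in $\tau$, we see that Lemma \ref{local} applies to at most $Cn^2(\log L/L)^2$ vertices. By (\ref{totalcurv}) there are at most $Cn^2/L^2$ other vertices. This proves the upper bound.

For the lower bound, let $c$ be a small absolute constant. By \cite{Zhang} or Theorem \ref{mainthm}, there is a polynomial $f_0$ of degree $\le CL$ with a turn of size $c\varepsilon/2$ in the standard chart. Let $T_k$ be the Chebyshev polynomial of degree $k=\lfloor n/(CL)\rfloor$; by hypothesis we may assume $k\ge3$. It has $\gtrsim k$ zeros $\alpha$ in $[-\frac12,\frac12]$, at mutual distances $\gtrsim1/k$. For $0<|s|\le c/k$, the ratio $T_k(\alpha+s)/(ks)$ has constant sign and modulus between $\frac12$ and $2$. So $f_0(T_k(x),T_k(y))$ has degree at most $n$, and has a turn of size $\varepsilon$ in each of $\gtrsim k^2$ disjoint squares of side $2c/k$.
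\end{proof}

\end{document}
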